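\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\bf Sharp Rates for Approximations of McKean--Vlasov SDEs with Irregular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong error of the Euler--Maruyama scheme with $N$ particles and stepsize $\delta$ for scalar McKean--Vlasov SDEs whose diffusion coefficient is $\alpha$-H\"older continuous and possibly degenerate. The drift is one-sided Lipschitz, of linear growth and Lipschitz in law, and it may be discontinuous. Put $\ve=N^{-1/2}+\delta^{\alpha-1/2}$, with $1/\log(1/\delta)$ in place of the second term when $\alpha=1/2$. We show that (i) for $\alpha\in[1/2,1)$ the $p$-th moment of the uniform error is at most of order $\ve^p$, $\ve\log(1/\ve)$ or $\ve$ according as $p<1$, $p=1$ or $p>1$, and for $\alpha=1$ it is at most of order $\ve^p$; (ii) for each $\alpha\in[1/2,1)$ one uniformly elliptic equation attains all these bounds. Moreover, no method based on values of the Brownian motion at deterministic times has a better order in the stepsize. In particular, the logarithmic rate of Gy\"ongy and R\'asonyi is optimal even for a driftless elliptic SDE.
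\end{abstract}

\noindent AMS subject Classification: 65C30, 65C35, 60H35.\\
Keywords: McKean--Vlasov SDE, Yamada--Watanabe approximation, one-sided Lipschitz drift, lower error bound, Weierstrass function

\section{Introduction and Main Results}

McKean--Vlasov SDEs describe a typical particle in a large system with mean-field interaction \cite{Mc,Sz}. They are usually simulated by replacing the unknown law with the empirical measure of $N$ particles and running the Euler--Maruyama (EM) scheme with stepsize $\delta$. For Lipschitz coefficients in dimension one, the strong error is of order $N^{-1/2}+\delta^{1/2}$.

For an $\alpha$-H\"older diffusion coefficient the basic rate is
\[
\rho_\alpha(\delta):=\begin{cases}1/\log(1/\delta),&\alpha=\frac12,\\ \delta^{\alpha-1/2},&\alpha\in(\frac12,1],\end{cases}
\qquad \delta\in(0,\e^{-1}).
\]
Following Yan \cite{Yan}, Gy\"ongy and R\'asonyi \cite{GR} bounded the $L^1$-error for standard SDEs by $C(\rho_\alpha(\delta)+\delta^{\beta/2})$, when the drift is the sum of a Lipschitz function and a non-increasing $\beta$-H\"older function. Ngo and Taguchi \cite{NT} removed the term $\delta^{\beta/2}$ for bounded drifts and uniformly elliptic diffusions. Bao and Huang \cite{BH} carried the analysis of \cite{GR} over to McKean--Vlasov SDEs, and \cite{LSW,ZL} treat modified schemes for superlinear drifts. It is natural to ask whether the exponent $\beta$ plays any role in the degenerate case, what the order of the error in the uniform norm is, and whether $\rho_\alpha$ can be improved. This paper answers these three questions.

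We first fix some notation. Let $\mathscr P_1(\R)$ be the set of probability measures with a finite first moment, $\W_1$ the Wasserstein distance on it, $\boldsymbol\delta_x$ the Dirac mass at $x$, and $\mathscr L_\xi$ the law of $\xi$. We write $\jp x=1+|x|$ and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. The horizon $T>0$ is fixed.

Consider the McKean--Vlasov SDE on $\R$
\begin{equation}\label{E1}
\dd X_t=b(X_t,\mu_t)\dd t+\sigma(X_t)\dd W_t,\qquad \mu_t=\mathscr L_{X_t},\quad X_0=\xi,
\end{equation}
where $W$ is a Brownian motion on $(\Omega,\F,(\F_t),\PP)$ and $\xi$ is $\F_0$-measurable. We assume that there are $K\ge1$ and $\alpha\in[\frac12,1]$ such that, for $x,y\in\R$ and $\mu,\nu\in\mathscr P_1(\R)$,
\begin{enumerate}
\item[{\bf(B1)}] $(x-y)(b(x,\mu)-b(y,\mu))\le K|x-y|^2$, \ $|b(x,\boldsymbol\delta_0)|\le K\jp x$, and\\ $|b(x,\mu)-b(x,\nu)|\le K\W_1(\mu,\nu)$;
\item[{\bf(B2)}] $|\sigma(0)|\le K$ and $|\sigma(x)-\sigma(y)|\le K(|x-y|^\alpha+|x-y|)$.
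\end{enumerate}
These conditions follow from (H1) and (H2) of \cite{BH}. The drift may now jump where $\sigma$ vanishes, so we understand solutions in the sense of Filippov \cite{Fi}.

\begin{defn}
A continuous adapted process $X$ with $\sup_{t\le T}\E|X_t|<\infty$ is a solution of \eqref{E1} if $X_0=\xi$ and $\dd X_t=a_t\dd t+\sigma(X_t)\dd W_t$, where $a$ is progressively measurable and
\[
b(X_t+,\mu_t)\le a_t\le b(X_t-,\mu_t)\qquad \dd t\times\PP\text{-a.e.}
\]
\end{defn}

\begin{thm}\label{T1}
Assume {\bf(B1)}, {\bf(B2)} and $\E|\xi|^q<\infty$ for some $q\ge2$. Then \eqref{E1} has a unique solution. It is adapted to the completed filtration of $(\xi,W)$, and $\E\sup_{t\le T}|X_t|^q<\infty$. If every $b(\cdot,\mu)$ is continuous at the zeros of $\sigma$, then $a_t=b(X_t,\mu_t)$ a.e., so that $X$ is a strong solution in the usual sense.
\end{thm}

This removes the H\"older condition on the drift from \cite[Theorem 1.2]{BH}.

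Let $(\xi^i,W^i)_{1\le i\le N}$ be independent copies of $(\xi,W)$, and let $X^i$ be the corresponding solutions of \eqref{E1}. With $t_\delta=\lfloor t/\delta\rfloor\delta$, the EM scheme for the interacting particles is
\begin{equation}\label{EM}
\dd X^{\delta,i,N}_t=b(X^{\delta,i,N}_{t_\delta},\hat\mu_{t_\delta})\dd t+\sigma(X^{\delta,i,N}_{t_\delta})\dd W^i_t,\qquad
\hat\mu_t=\frac1N\sum_{j=1}^N\boldsymbol\delta_{X^{\delta,j,N}_t},
\end{equation}
with $X_0^{\delta,i,N}=\xi^i$. Set
\[
S:=\sup_{0\le t\le T}|X^i_t-X^{\delta,i,N}_t|,\qquad \ve:=N^{-1/2}+\rho_\alpha(\delta).
\]
The law of $S$ does not depend on $i$. Our main result is the following.

\begin{thm}\label{T2}
Assume {\bf(B1)}, {\bf(B2)} and $\E|\xi|^q<\infty$ for some $q>2$. Let $0<p<q$. There is $C>0$, depending only on $K,\alpha,T,p,q$ and $\E|\xi|^q$, such that the following holds for all $N\ge1$ and $\delta\in(0,\e^{-1})$.
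\begin{enumerate}
\item[\rm(i)] If $\alpha\in[\frac12,1)$, then
\begin{equation}\label{U1}
\sup_{t\le T}\E|X^i_t-X^{\delta,i,N}_t|\le C\ve,\qquad \PP(S\ge r)\le \frac{C\ve}r\quad(r>0),
\end{equation}
and
\begin{equation}\label{U2}
\E S^p\le C\Psi_p(\ve),\qquad
\Psi_p(\ve):=\begin{cases}\ve^p,&p<1,\\ \ve\log(\e+1/\ve),&p=1,\\ \ve,&p>1.\end{cases}
\end{equation}
\item[\rm(ii)] If $\alpha=1$, then $\E S^p\le C(N^{-1/2}+\delta^{1/2})^p$.
\end{enumerate}
\end{thm}

For comparison, \cite[Theorem 1.3]{BH} requires $q>4$ and bounds $\E S$ by a multiple of
\[
N^{-\frac18}+(\log\tfrac1\delta)^{-\frac12}\quad(\alpha=\tfrac12),\qquad
N^{-\frac{2\alpha-1}4}+\delta^{\frac{(2\alpha-1)^2}2}+\delta^{\frac{\beta(2\alpha-1)}2}\quad(\alpha>\tfrac12).
\]
Zhang and Lan \cite{ZL} recently proved the first estimate in \eqref{U1} for a splitting scheme, when the drift is the sum of a Lipschitz function and a one-sided Lipschitz $C^2$ function. Their drift may grow superlinearly, which we do not allow. For $\alpha<1$, their bound on $\E S$ is $C\ve^\theta$ with some $\theta<1$.

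Part (ii) appears to be new even without interaction. For one-sided Lipschitz drifts and degenerate noise, \cite{Gy} gives the almost sure order $1/4$. Order $1/2$ is known under ellipticity \cite{NT,DGL}, and for piecewise Lipschitz drifts that do not jump at zeros of $\sigma$ \cite{MY1}. The orders in (ii) are attained already by linear coefficients.

We turn to lower bounds. For $\alpha\in[\frac12,1)$ consider the Weierstrass function
\begin{equation}\label{Wei}
\sigma(x)=5+\sum_{k=0}^\infty2^{-\alpha k}\cos(2^kx).
\end{equation}
It is $\alpha$-H\"older continuous and $1\le\sigma\le9$. The next theorem concerns every method that observes $W$ at deterministic times.

\begin{thm}\label{T3}
Let $\alpha\in[\frac12,1)$, let $\sigma$ be given by \eqref{Wei}, and let $\dd X_t=\sigma(X_t)\dd W_t$, $X_0=\xi\in L^2(\PP)$. There is $c=c(\alpha,T)>0$ with the following property. Let $m\ge3$ and $t_1,\dots,t_m\in[0,T]$, and let $U$ be a random element such that $(\xi,U)$ is independent of $W$. Let $\hat X$ be a right-continuous process such that each $\hat X_t$ is a measurable function of $(\xi,U,W_{t_1},\dots,W_{t_m},W_t)$. Then
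\begin{gather}
\PP(|X_T-\hat X_T|\ge c)\ge c\,\rho_\alpha(1/m),\label{L1}\\
\PP\Big(\sup_{t\le T}|X_t-\hat X_t|\ge r\Big)\ge c\Big(1\wedge\frac{\rho_\alpha(1/m)}r\Big),\qquad 0<r\le c.\label{L2}
\end{gather}
\end{thm}

Finally, Theorem \ref{T2}(i) is sharp in $N$, $\delta$ and $p$ simultaneously.

\begin{thm}\label{T4}
Let $\alpha\in[\frac12,1)$, let $\sigma$ be given by \eqref{Wei}, and let $\PP(\xi=\pm1)=\frac12$. Put $b(x,\mu)=\varphi(\int y\,\mu(\dd y))$, where $\varphi(u)=(-1)\vee(u\wedge1)$. There is $c>0$ such that, whenever $\ve\le c$,
\[
\sup_{t\le T}\E|X^i_t-X^{\delta,i,N}_t|\ge c\ve,\qquad \PP(S\ge r)\ge c\Big(1\wedge\frac\ve r\Big)\quad(0<r\le c).
\]
Consequently, for every $p>0$ there is $c_p>0$ such that $\E S^p\ge c_p\Psi_p(\ve)$ for all sufficiently small $\ve$.
\end{thm}

Hefter and Jentzen \cite{HJ} showed that squared Bessel processes of small dimension admit only arbitrarily slow polynomial rates. In contrast, \eqref{L1} gives the exact order for one fixed elliptic equation, and for $\alpha=\frac12$ it excludes every polynomial rate. Better rates need further structure, as in \cite{MN}. Our proof uses the coupling of noise of M\"uller-Gronbach and Yaroslavtseva \cite{MY2}. Weierstrass functions serve as drifts in the lower bounds of \cite{EMY}, and diffusion coefficients that are rough at every scale underlie Barlow's examples \cite{Ba} of non-uniqueness for $\alpha<\frac12$. The new step is an occupation estimate for the error, which measures how the local errors are amplified.

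\begin{rem}\rm
For $\alpha\in(\frac12,1)$, the May 2019 version of \cite[Theorem 1.3]{BH} states that $\E S^2\le C(N^{-1/4}+\delta^{2\alpha-1}+\delta^\beta)$. The example in Theorem \ref{T4} satisfies its hypotheses with $\beta=1$, so the exponent $2\alpha-1$ cannot be correct. The right exponent is $\alpha-\frac12$. We make no claim about adaptive methods, and we do not treat the multidimensional equations of \cite[Theorem 1.4]{BH}.
\end{rem}

Section \ref{S2} proves Theorem \ref{T1}, together with a bound on $\sigma^2$ times the density of $X_t$. In Section \ref{S3} this bound takes the place of ellipticity and leads to Theorem \ref{T2}. Section \ref{S4} contains the lower bounds. Throughout, $C$ and $c$ are positive constants that may change from line to line and do not depend on $N$, $\delta$, $h$ or $m$.

\section{Proof of Theorem \ref{T1}}\label{S2}

Condition {\bf(B2)} implies
\begin{equation}\label{sig}
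|\sigma(x)|\le2K\jp x,\qquad|\sigma(x)-\sigma(y)|\le2K(|x-y|^{1/2}+|x-y|).
\end{equation}
Every solution satisfies $|a_t|\le K(\jp{X_t}+\E|X_t|)$. Localization and the BDG and Gronwall inequalities therefore give
\begin{equation}\label{mom}
\E\sup_{t\le T}|X_t|^q\le C,\qquad |a_t|\le C\jp{X_t}.
\end{equation}

We use the following version of the Yamada--Watanabe function \cite{YW}. For $\alpha\in[\frac12,1)$ and $h\in(0,\e^{-1})$, define $V_h\in C^2(\R)$ by $V_h(0)=V_h'(0)=0$ and
\[
V_h''(z)=\kappa(\sqrt h+|z|)^{-2\alpha}(1-|z|)^+,
\]
where $\kappa$ is chosen so that $\int_0^1V_h''=1$. Direct integration gives $\kappa\le C\rho_\alpha(h)$. Also $|z|-V_h(z)\le\int_0^1uV_h''(u)\dd u\le\kappa/(2-2\alpha)$. Hence $V_h$ is even and convex, and
\begin{equation}\label{V}
\begin{gathered}
|z|-C\rho_\alpha(h)\le V_h(z)\le|z|,\qquad|V_h'|\le1,\\
V_h''(z)\le C\rho_\alpha(h)(\sqrt h+|z|)^{-2\alpha}\one_{\{|z|\le1\}}.
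\end{gathered}
\end{equation}

The first lemma is a local density bound, proved with a Gaussian supersolution.

\begin{lem}\label{loc}
Let $0<\tau\le1$ and $L\ge1$, and let $\dd U_t=u_t\dd t+\gamma_t\dd W_t$ be an It\^o process. Suppose that $|u_t|\le L$ and $|\gamma_t^2-1|\le L|U_t|^{1/2}$ whenever $|U_t|\le1$. Then there is $C=C(L)$ such that
\[
\PP(|U_\tau|\le r)\le Cr\tau^{-1/2}\sup_{t\le\tau}\PP(|U_t|\le1),\qquad0<r\le\tfrac12.
\]
\end{lem}

\begin{proof}
Let $v'=1+v^{1/8}$ and $v(0)=r^2$, so that $s\le v(s)\le C$ on $[0,1]$. Put $\phi(t,x)=v^{-1/2}\e^{-x^2/(2v)}$ with $v=v(\tau-t)$. At $x=U_t$,
\[
\mathscr A\phi:=\partial_t\phi+\frac{\gamma_t^2}2\partial_x^2\phi+u_t\partial_x\phi
=\phi\Big\{\frac{\gamma_t^2-1-v^{1/8}}2\Big(\frac{x^2}{v^2}-\frac1v\Big)-\frac{u_tx}v\Big\}.
\]
Let $|x|\le1$. If $L|x|^{1/2}\le\frac12v^{1/8}$, the term in braces is at most
\[
-\frac{v^{1/8}}4\frac{x^2}{v^2}+\frac34v^{-7/8}+L\frac{|x|}v\le\frac34v^{-7/8}+L^2v^{-1/8}\le C(\tau-t)^{-7/8}.
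\]
Otherwise $x^2/v\ge v^{-1/2}/(16L^4)$, and so $|\mathscr A\phi|\le C$. Moreover, $\phi$ and $\partial_x\phi$ are bounded by $C$ for $\frac12\le|x|\le1$.

Take $\chi\in C^2(\R)$ with $\one_{[-1/2,1/2]}\le\chi\le\one_{[-1,1]}$, and set $f(t)=\E[\chi(U_t)\phi(t,U_t)]$ and $\pi=\sup_{t\le\tau}\PP(|U_t|\le1)$. It\^o's formula gives
\[
f(t)\le\tau^{-1/2}\pi+C\int_0^t\{(\tau-s)^{-7/8}f(s)+\pi\}\dd s.
\]
By Gronwall's inequality, $f(\tau)\le C\tau^{-1/2}\pi$. Since $f(\tau)\ge\e^{-1/2}r^{-1}\PP(|U_\tau|\le r)$, the lemma follows.
\end{proof}

To rescale this bound, put $R(y)=\sigma(y)^2/(64K^2\jp y)$. By \eqref{sig}, $R(y)\le\jp y/16$, and $|\sigma(x)-\sigma(y)|\le4K(\jp y|x-y|)^{1/2}$ for $|x-y|\le\jp y$. Hence, if $\sigma(y)\ne0$ and $|x-y|\le R(y)$, then
\begin{equation}\label{R}
\tfrac12\jp y\le\jp x\le2\jp y,\qquad|\sigma(x)-\sigma(y)|\le\frac{|\sigma(y)|}2\Big(\frac{|x-y|}{R(y)}\Big)^{1/2}.
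\end{equation}

\begin{lem}\label{den}
Under the assumptions of Theorem \ref{T1}, any solution satisfies
\[
\sigma(y)^2\,\PP(|X_t-y|\le r)\le Crt^{-1/2}\jp y^{1-q}
\]
for $t\in(0,T]$, $y\in\R$ and $0<r\le\jp y/2$.
\end{lem}

\begin{proof}
We may assume that $R=R(y)>0$. By \eqref{mom},
\begin{equation}\label{tail}
\sup_{s\le T}\PP(|X_s-y|\le\jp y/2)\le C\jp y^{-q}.
\end{equation}
If $r>R/2$, then $\sigma(y)^2\le Cr\jp y$ and \eqref{tail} suffices. Otherwise put
\[
\theta=R^2/\sigma(y)^2\le1,\qquad\tau=1\wedge(t/\theta),\qquad U_s=(X_{t-\theta\tau+\theta s}-y)/R.
\]
With respect to a rescaled Brownian motion, $U$ has drift $a/(64K^2\jp y)$ and diffusion coefficient $\sigma(X)/|\sigma(y)|$. By \eqref{mom} and \eqref{R}, Lemma \ref{loc} applies with $L$ independent of $y$ and $t$. Since $\tau^{-1/2}\le Ct^{-1/2}$, it gives, together with \eqref{tail}, $\PP(|X_t-y|\le r)\le C(r/R)t^{-1/2}\jp y^{-q}$.
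\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
For $\delta\in(0,\e^{-1})$ define $Y^\delta$ recursively by $Y_0^\delta=\xi$ and
\[
\dd Y^\delta_t=a^\delta_t\dd t+\sigma(Y^\delta_{t_\delta})\dd W_t,\qquad a_t^\delta=b(Y^\delta_{t_\delta},\mathscr L_{Y^\delta_{t_\delta}}).
\]
Linear growth gives $\E\sup_{t\le T}|Y^\delta_t|^q\le C$ and $\|Y^\delta_t-Y^\delta_{t_\delta}\|_2\le C\sqrt\delta$. We also allow $\delta=0$, in which case $t_\delta=t$ and $(Y^0,a^0)$ stands for any solution.

Take two such processes with steps $\delta,\delta'$. Put $Z_t=Y^\delta_t-Y^{\delta'}_t$ and $\bar Z_t=Y^\delta_{t_\delta}-Y^{\delta'}_{t_{\delta'}}$, and let $V=V_h$ be built with the exponent $\frac12$. By {\bf(B1)}, \eqref{sig} and \eqref{V},
\begin{align*}
V'(Z_t)(a^\delta_t-a^{\delta'}_t)&\le K|\bar Z_t|+K\E|\bar Z_t|+\|V''\|_\infty|Z_t-\bar Z_t|\,|a^\delta_t-a^{\delta'}_t|,\\
V''(Z_t)|\sigma(Y^\delta_{t_\delta})-\sigma(Y^{\delta'}_{t_{\delta'}})|^2&\le C\rho_{1/2}(h)+C\|V''\|_\infty(|Z_t-\bar Z_t|+|Z_t-\bar Z_t|^2).
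\end{align*}
It\^o's formula therefore gives, for each stopping time $\tau\le t$,
\[
\E|Z_\tau|\le C\rho_{1/2}(h)+C_h\sqrt{\delta\vee\delta'}+2K\int_0^t\E|Z_s|\dd s.
\]
Apply Gronwall's inequality, then let $\delta,\delta'\to0$ and finally $h\to0$. This shows that $\sup_{\tau\le T}\E|Z_\tau|\to0$. The case $\delta=\delta'=0$ is uniqueness. Taking exit times for $\tau$, we also see that $Y^\delta$ converges uniformly in probability to a continuous process $X$, adapted to the completed filtration of $(\xi,W)$. Fatou's lemma bounds its $q$-th moment, and $\W_1(\mathscr L_{Y^\delta_{t_\delta}},\mu_t)\to0$ by uniform integrability.

Along a subsequence, $Y^\delta$ and its martingale part converge uniformly a.s., so $\int_0^\cdot a^\delta_s\dd s$ converges uniformly a.s.\ to $A:=X-\xi-\int_0^\cdot\sigma(X_s)\dd W_s$. The functions $a^\delta$ are pathwise bounded along this subsequence. By {\bf(B1)}, every limit point of $a^\delta_t$ lies in $[b(X_t+,\mu_t),b(X_t-,\mu_t)]$. Fatou's lemma yields
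\[
\int_s^tb(X_u+,\mu_u)\dd u\le A_t-A_s\le\int_s^tb(X_u-,\mu_u)\dd u,\qquad s\le t.
\]
Thus $A$ is absolutely continuous and $X$ is a solution.

Finally, $b(\cdot,\mu_t)$ has countably many discontinuities. If none of them is a zero of $\sigma$, Lemma \ref{den} shows that $X_t$ avoids them a.s.\ for each $t>0$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Fix $i$ and write $X=X^i$, $W=W^i$, $Y=X^{\delta,i,N}$ and $Z=X-Y$. Linear growth and exchangeability give the standard estimates
\begin{equation}\label{momY}
\E\sup_{t\le T}|Y_t|^q\le C,\qquad\sup_{t\le T}\|Y_t-Y_{t_\delta}\|_q\le C\sqrt\delta.
\end{equation}
The function $B_t(x):=Kx-b(x,\mu_t)$ is non-decreasing, and $|B_t(x)|\le C\jp x$. Its Stieltjes measure $\nu_t$ thus satisfies $\nu_t([-u,u])\le C(1+u)$, whence
\begin{equation}\label{nu}
\sup_{t\le T}\int\jp y^{p-1-q}\nu_t(\dd y)\le C,\qquad p<q.
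\end{equation}
The error solves
\begin{equation}\label{Z}
\dd Z_t=(e_t-\Gamma_t)\dd t+\Sigma_t\dd W_t,\qquad Z_0=0,
\end{equation}
where
\begin{gather*}
\Gamma_t=KX_t-a_t-B_t(Y_{t_\delta}),\qquad\Sigma_t=\sigma(X_t)-\sigma(Y_{t_\delta}),\\
e_t=K(X_t-Y_{t_\delta})+b(Y_{t_\delta},\mu_t)-b(Y_{t_\delta},\hat\mu_{t_\delta}).
\end{gather*}

The main task is to control $\Gamma$. As in \cite{NT}, we integrate a density bound against the variation of the drift. However, we need this only when $\Gamma_t$ has the wrong sign, and then $Y_{t_\delta}$ is within one step of $X_t$. So it is enough to use Lemma \ref{den} for the exact solution. The local size of one step is
\[
\ell(x):=\sqrt\delta\,|\sigma(x)|+\delta\jp x.
\]
For $\lambda\ge1$ we put $I_\lambda(x):=[x-\lambda\ell(x),x+\lambda\ell(x)]$.

\begin{lem}\label{osc}
For $p\in[2,q)$, $\lambda\ge1$, $s\in(0,T]$ and $t\in[0,T]$,
\[
\E\big[\ell(X_s)^{p-1}\nu_t(I_\lambda(X_s))\big]\le C\lambda^p\delta^{p/2}s^{-1/2}.
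\]
\end{lem}

\begin{proof}
Let $A=\{x:\lambda\ell(x)\le R(x)\}$. If $x\notin A$, solving a quadratic inequality gives $|\sigma(x)|\le C\lambda\sqrt\delta\jp x$, so $\ell(x)\le C\lambda\delta\jp x$. Also $\nu_t(I_\lambda(x))\le C\lambda\jp x$ for every $x$. Thus the event $\{X_s\notin A\}$ contributes at most $C\lambda^p\delta^{p-1}\le C\lambda^p\delta^{p/2}$.

If $x\in A$, then $\delta\jp x\le R(x)$, which implies $\ell(x)\le2\sqrt\delta|\sigma(x)|$. For $y\in I_\lambda(x)$, we deduce from \eqref{R}, with $x$ and $y$ exchanged, that
\[
\ell(x)\le4\sqrt\delta|\sigma(y)|,\qquad|x-y|\le r(y):=(4\lambda\sqrt\delta|\sigma(y)|)\wedge(\jp y/2).
\]
By Fubini's theorem and Lemma \ref{den}, the event $\{X_s\in A\}$ contributes at most
\begin{align*}
&C\delta^{\frac{p-1}2}\int|\sigma(y)|^{p-1}\PP(|X_s-y|\le r(y))\nu_t(\dd y)\\
&\qquad\le C\lambda\delta^{p/2}s^{-1/2}\int|\sigma(y)|^{p-2}\jp y^{1-q}\nu_t(\dd y).
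\end{align*}
The last integral is bounded by \eqref{sig} and \eqref{nu}.
\end{proof}

\begin{lem}\label{key}
For $p\in[2,q)$ and $H_t:=|Z_t|^{p-1}|\Gamma_t|\one_{\{Z_t\Gamma_t<0\}}$, we have
\[
\int_0^T\E H_t\,\dd t\le C\delta^{p/2}.
\]
\end{lem}

\begin{proof}
Fix $t$ outside a Lebesgue null set, and put
\[
s=t_\delta,\quad w=W_t-W_s,\quad D=|\sigma(Y_s)w|,\quad G=1+|X_t|+|Y_s|+\hat\mu_s(|\cdot|).
\]
Then $\|G\|_q\le C$, $D\le CG|w|$ and $|\Gamma_t|+|b(Y_s,\hat\mu_s)|\le CG$. Since $KX_t-a_t\in[B_t(X_t-),B_t(X_t+)]$, monotonicity gives $\Gamma_t(X_t-Y_s)\ge0$. On $\{Z_t\Gamma_t<0\}$ the point $X_t$ therefore lies between $Y_s$ and $Y_t$, and for some $C_1\ge1$,
\begin{equation}\label{btw}
|Z_t|\vee|X_t-Y_s|\le|Y_t-Y_s|\le C_1(D\vee\delta G).
\end{equation}
In particular, $H_t\le CG^p(|w|+\delta)^{p-1}$. As $p<q$, H\"older's inequality shows that the times $t<\delta$ contribute at most $C\delta^{(p+1)/2}$ to the integral. It also shows that $\E[H_t;|w|>w_0]\le C\delta^{p/2}$ for $w_0=1/(8KC_1)$, because this event has probability $O(\delta^k)$ for every $k$. On $\{D\le\delta G\}$, \eqref{btw} gives $H_t\le C\delta^{p-1}G^p$.

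It remains to consider $t\ge\delta$ and the event
\[
F=\{Z_t\Gamma_t<0,\ |w|\le w_0,\ D>\delta G\}.
\]
Put $u=C_1D+|X_t-X_s|$. On $F$, each of $|Z_t|$, $|X_t-X_s|$ and $|Y_s-X_s|$ is at most $u$. By \eqref{sig} and Young's inequality,
\[
D\le|\sigma(X_s)w|+2K(u^{1/2}+u)|w|\le|\sigma(X_s)w|+\frac u{2C_1}+Cw^2.
\]
Absorbing the term $u/(2C_1)$, we find that $u\le\Lambda\ell(X_s)$ on $F$, where
\[
\Lambda:=C\Big(1+\frac{w^2}\delta+\frac{|X_t-X_s|}{\ell(X_s)}\Big)\ge1.
\]
Thus $X_t$ and $Y_s$ belong to $I_\Lambda(X_s)$, and
\begin{equation}\label{HF}
H_t\one_F\le(\Lambda\ell(X_s))^{p-1}\nu_t(I_\Lambda(X_s)).
\end{equation}

We claim that $\E[\Lambda^{2p}|\F_s]\le C$. Let $M$ be the conditional $L^{2p}$-norm of $\sup_{s\le v\le t}|X_v-X_s|$ given $\F_s$. Linear growth gives $M\le C\sqrt\delta\jp{X_s}$. By the BDG inequality and \eqref{sig},
\[
M\le C\delta\jp{X_s}+C\sqrt\delta\,(|\sigma(X_s)|+M^{1/2}+M)\le C\ell(X_s)+\tfrac12M,
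\]
which proves the claim.

Now split \eqref{HF} according to $2^{k-1}\le\Lambda<2^k$, condition on $\F_s$, and apply Lemma \ref{osc} with $\lambda=2^k$. This gives
\[
\E[H_t\one_F]\le C\sum_{k\ge1}2^{k(p-1)}2^{-2kp}2^{kp}\delta^{p/2}s^{-1/2}\le C\delta^{p/2}t_\delta^{-1/2}.
\]
Integrating over $t\ge\delta$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Let $\tilde\mu_t=\frac1N\sum_j\boldsymbol\delta_{X^j_t}$, and let $F$ and $F_N$ be the distribution functions of $\mu_t$ and $\tilde\mu_t$. Then $\W_1(\mu_t,\tilde\mu_t)=\int|F_N-F|\dd x$; see e.g.\ \cite{BL}. For $p\in[2,q)$, the Minkowski and Marcinkiewicz--Zygmund inequalities give
\[
\|\W_1(\mu_t,\tilde\mu_t)\|_p\le CN^{-1/2}\int\big(F\wedge(1-F)\big)^{1/p}\dd x\le CN^{-1/2},
\]
because $F(x)\wedge(1-F(x))\le C\jp x^{-q}$. Also $\W_1(\tilde\mu_t,\hat\mu_{t_\delta})\le\frac1N\sum_j|X^j_t-X^{\delta,j,N}_{t_\delta}|$. By exchangeability and \eqref{momY},
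\begin{equation}\label{e}
\|e_t\|_p\le C(N^{-1/2}+\sqrt\delta+\|Z_t\|_p),\qquad1\le p<q.
\end{equation}
Moreover, with $J_t:=|Y_t-Y_{t_\delta}|^{2\alpha}+|Y_t-Y_{t_\delta}|^2$,
\begin{equation}\label{Sig}
\Sigma_t^2\le C(|Z_t|^{2\alpha}+Z_t^2+J_t),\qquad\|J_t\|_{q/2}\le C\delta^\alpha.
\end{equation}

Suppose first that $\alpha<1$, and let $V=V_\delta$ and $\rho=\rho_\alpha(\delta)\ge\sqrt\delta$. By \eqref{V} and \eqref{Sig},
\[
-V'(Z_t)\Gamma_t\le C\rho\delta^{-\alpha}|Z_t\Gamma_t|\one_{\{Z_t\Gamma_t<0\}},\qquad V''(Z_t)\Sigma_t^2\le C\rho(1+\delta^{-\alpha}J_t).
\]
Apply It\^o's formula to \eqref{Z}, and use \eqref{e} with $p=1$ and Lemma \ref{key} with $p=2$. For each stopping time $\tau\le t$ we obtain
\[
\E|Z_\tau|\le C\ve+C\int_0^t\E|Z_s|\dd s.
\]
Gronwall's inequality yields $\E|Z_\tau|\le C\ve$ for all $\tau\le T$. Taking for $\tau$ the exit time from $(-r,r)$, capped at $T$, as in Lenglart's inequality \cite{Le}, we get \eqref{U1}.

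Next let $\alpha\in[\frac12,1]$ and $p\in[2,q)$. It\^o's formula for $|Z_t|^p$ and the BDG and Young inequalities give
\[
\E\sup_{s\le t}|Z_s|^p\le C\int_0^t\E\big[|Z_s|^{p-1}|e_s|+H_s+|Z_s|^{p-2}\Sigma_s^2\big]\dd s.
\]
By \eqref{e}, \eqref{Sig} and Lemma \ref{key},
\[
\E\sup_{s\le t}|Z_s|^p\le C(N^{-p/2}+\delta^{\alpha p/2})+C\int_0^t\E\big[|Z_s|^p+|Z_s|^{p-2+2\alpha}\big]\dd s.
\]
For $\alpha=1$, Gronwall's inequality proves (ii) when $p\ge2$, and Jensen's inequality covers $p<2$.

For $\alpha<1$ we use $|z|^{p-2+2\alpha}\le|z|+|z|^p$ and \eqref{U1}, and obtain $\E S^p\le C\ve$ for $2\le p<q$. In particular,
\[
\PP(S\ge r)\le C\min\{1,\ve/r,\ve/r^2\}.
\]
Integrating against $pr^{p-1}\dd r$ gives \eqref{U2} for $0<p<2$.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S4}

In this section $\alpha\in[\frac12,1)$, $\rho=\rho_\alpha$, $\sigma$ is given by \eqref{Wei}, and $\dd X_t=\sigma(X_t)\dd W_t$. We have $|\sigma(x)-\sigma(y)|\le C(|x-y|\wedge1)^\alpha$, and $\sqrt h=o(\rho(h))$ as $h\to0$.

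The first lemma says that $\sigma$ is rough at every point and every scale. The argument is classical and goes back to Hardy \cite{Ha}.

\begin{lem}\label{rough}
There are $L_0\ge1$ and $c_0\in(0,1)$ such that, for all $x\in\R$ and $0<|z|\le1$, some $u$ satisfies
\[
|u-x|\le L_0|z|,\qquad|\sigma(u)-\sigma(u-z)|\ge c_0|z|^\alpha.
\]
\end{lem}

\begin{proof}
Take a Schwartz function $\chi$ such that $\theta\mapsto\int\chi(v)\e^{\mathrm i\theta v}\dd v$ is supported in $(\frac12,2)$ and equals $1$ at $\theta=1$. Choose $\lambda=2^k$, $k\ge0$, with $\frac12<\lambda|z|\le1$. For $g=\sigma-\sigma(\cdot-z)$, termwise integration gives
\[
\Big|\int\chi(v)g(x+v/\lambda)\dd v\Big|=\tfrac12\lambda^{-\alpha}|1-\e^{-\mathrm i\lambda z}|\ge\sin(\tfrac14)|z|^\alpha.
\]
Since $|g|\le C|z|^\alpha$, the region $|v|>L_0/2$ contributes at most half of this lower bound when $L_0$ is large. Hence $|g(x+v/\lambda)|\ge c_0|z|^\alpha$ for some $|v|\le L_0/2$.
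\end{proof}

The second lemma bounds from below the error made in one step.

\begin{lem}\label{var}
There is $c>0$ such that, for all sufficiently small $h$ and all starting points $X_0=x\in\R$, we have $\E\,\mathrm{Var}(X_h|W_h)\ge ch^{1+\alpha}$.
\end{lem}

\begin{proof}
By It\^o's isometry, $\|X_s-x-\sigma(x)W_s\|_2\le Cs^{(1+\alpha)/2}$. Thus $X_h-x$ differs from $\int_0^h\sigma(x+\sigma(x)W_s)\dd W_s$ by at most $Ch^{(1+\alpha+\alpha^2)/2}=o(h^{(1+\alpha)/2})$ in $L^2$. By Brownian scaling, it suffices to bound
\[
Q(f):=\E\,\mathrm{Var}\Big(\int_0^1f(W_s)\dd W_s\,\Big|\,W_1\Big)
\]
from below, uniformly over $f(u)=h^{-\alpha/2}\{\sigma(x+\sigma(x)\sqrt h\,u)-\sigma(x)\}$. By Lemma \ref{rough} with $z=\sqrt h$, these functions belong to
\[
\mathscr K=\Big\{f:\ f(0)=0,\ |f(u)-f(v)|\le C|u-v|^\alpha,\ \max_{|u|\le L_0+1}|f(u)|\ge c_0/2\Big\}.
\]
This set is compact for locally uniform convergence, and $Q$ is continuous on it by It\^o's isometry and dominated convergence.

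Suppose that $Q(f)=0$ for some $f\in\mathscr K$. Then $\int_0^1f(W_s)\dd W_s=g(W_1)$ for some $g$ with $\E g(W_1)^2<\infty$. The function $\psi(t,y)=\E g(y+W_{1-t})$ is a smooth solution of the backward heat equation on $(0,1)\times\R$, and $\psi(t,W_t)=\int_0^tf(W_s)\dd W_s$. It follows that $\partial_y\psi(t,y)=f(y)$ on $(0,1)\times\R$. Hence $f$ is a time-independent solution of the heat equation, that is, $f$ is affine. As $|f(u)|\le C|u|^\alpha$ with $\alpha<1$, we get $f=0$, which contradicts $f\in\mathscr K$. So $\min_{\mathscr K}Q>0$.
\end{proof}

The two theorems will be deduced from a common discrete setting. Let $h>0$ be small and $T/2\le nh\le T$. Let $(\G_k)_{k\le n}$ be a filtration such that $X_{kh}$ and $W_{kh}$ are $\G_k$-measurable and $W_{kh+\cdot}-W_{kh}$ is independent of $\G_k$. We write $\E_k$ and $\PP_k$ for conditioning on $\G_k$. Let $\ve\ge\rho(h)$ be a parameter, and let $(Z_k)$ be an adapted sequence with $Z_0=0$ and
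\begin{equation}\label{A}
\begin{gathered}
\Delta_k:=Z_{k+1}-Z_k=s_k(W_{(k+1)h}-W_{kh})+R_k+hD_k,\\
s_k:=\sigma(X_{kh})-\sigma(X_{kh}-Z_k),\qquad\E_kR_k=0,\qquad\E_kR_k^4\le Ch^{2+2\alpha},\\
D_k\text{ is }\G_k\text{-measurable},\qquad|D_k|\le1,\qquad\|D_k\|_2\le C\ve.
\end{gathered}
\end{equation}
With $w_k:=\sqrt h+(|Z_k|\wedge1)$, it follows that
\begin{equation}\label{four}
\E_k\Delta_k=hD_k,\qquad\E_k\Delta_k^4\le Ch^2w_k^{4\alpha}.
\end{equation}

\begin{lem}\label{sup}
Under \eqref{A}, $\E_kV_h(Z_{k+1})\le V_h(Z_k)+h|D_k|+Ch\rho(h)$. In particular, $\E|Z_k|\le C\ve$ for all $k\le n$.
\end{lem}

\begin{proof}
If $|\Delta_k|\le w_k/2$, then $V_h''\le C\rho(h)w_k^{-2\alpha}$ between $Z_k$ and $Z_{k+1}$. Otherwise we use $V_h''\le C\rho(h)h^{-\alpha}$ and $\Delta_k^2\le4\Delta_k^4/w_k^2$. By \eqref{four}, the second-order Taylor remainder has conditional expectation at most
\[
C\rho(h)(h+h^{2-\alpha}w_k^{4\alpha-2})\le Ch\rho(h).
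\]
The first-order term contributes at most $h|D_k|$. The last assertion follows by summation and \eqref{V}.
\end{proof}

The next lemma limits the time that $Z$ can spend at each scale. For $n/2\le n'\le n$, put
\[
\Theta_{n'}:=\E|Z_{n'}|+h\sum_{k<n'}\E|D_k|.
\]

\begin{lem}\label{occ}
Assume \eqref{A}. For every $r>0$,
\begin{equation}\label{en}
\sum_{k<n'}\E\big[(|\Delta_k|\wedge r)^2;|Z_k|\le3r\big]\le8r\Theta_{n'}.
\end{equation}
Moreover, there are constants $L\ge1$ and $r_0>0$ such that
\begin{equation}\label{oc}
h\sum_{k\le n'-n/4}\PP(r\le|Z_k|<2r)\le Cr^{1-2\alpha}\Theta_{n'},\qquad L\sqrt h\le r\le r_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''=\one_{[-4r,4r]}$. Then $|\Phi'|\le4r$, and
\[
\Phi(Z_{k+1})-\Phi(Z_k)-\Phi'(Z_k)\Delta_k\ge\tfrac12(|\Delta_k|\wedge r)^2\one_{\{|Z_k|\le3r\}}.
\]
Summing and taking expectations proves \eqref{en}.

Now let $L\sqrt h\le r\le r_0\le\frac12$, and put $G_k=\{|Z_k|\le3r,\ |s_k|\ge c_0r^\alpha/2\}$. The Brownian increment in \eqref{A} exceeds $\sqrt h/2$ in modulus with probability greater than $\frac12$. On the other hand,
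\[
\E_k|R_k+hD_k|^2\le Ch^{1+\alpha}\le CL^{-2\alpha}hr^{2\alpha}.
\]
For large $L$ it follows that $\PP_k(|\Delta_k|\ge c_0\sqrt h\,r^\alpha/8)\ge\frac14$ on $G_k$. Since $\sqrt h\,r^\alpha\le r$, \eqref{en} gives
\begin{equation}\label{G}
h\sum_{k<n'}\PP(G_k)\le Cr^{1-2\alpha}\Theta_{n'}.
\end{equation}

Put $j=\lceil r^2/h\rceil$. Then $r^2\le jh\le2r^2$, and $j<n/4$ if $r_0$ is small. In view of \eqref{G}, it suffices to prove that
\begin{equation}\label{lag}
\PP_k(G_{k+j})\ge c\quad\text{on }\{r\le|Z_k|<2r\}.
\end{equation}
We work on this event. By \eqref{four} and $w_l\le2$, we have $\E_k|Z_{k+l}-Z_k|^2\le Cr^2$ for $l\le j$. Hence $\E_kw_{k+l}^{2\alpha}\le Cr^{2\alpha}$, and a second use of \eqref{four} gives the first of the estimates
\begin{equation}\label{err}
\E_k|Z_{k+j}-Z_k|^2\le Cr^{2+2\alpha},\qquad\E_k|X_{(k+j)h}-\zeta|^2\le Cr^{2+2\alpha}.
\end{equation}
Here $\zeta:=X_{kh}+\sigma(X_{kh})(W_{(k+j)h}-W_{kh})$, and the second estimate follows from It\^o's isometry.

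Let $u$ be the smallest point given by Lemma \ref{rough} for $x=X_{kh}$ and $z=Z_k$. By the H\"older continuity of $\sigma$, there is $c_1\in(0,1)$ such that $G_{k+j}$ occurs as soon as
\[
|\zeta-u|\le c_1r,\qquad|X_{(k+j)h}-\zeta|\le c_1r,\qquad|Z_{k+j}-Z_k|\le c_1r.
\]
Given $\G_k$, the variable $\zeta$ is Gaussian, with standard deviation between $r$ and $13r$ and mean within $2L_0r$ of $u$. So the first condition holds with conditional probability at least some $c_2>0$ that does not depend on $r_0$. By \eqref{err}, the other two fail with conditional probability at most $Cr_0^{2\alpha}$. Choosing $r_0$ so that this is less than $c_2/2$ proves \eqref{lag}.
\end{proof}

We can now show that an $L^1$-error of order $\ve$ must be carried by deviations of order one.

\begin{lem}\label{amp}
Assume \eqref{A}, and suppose that $\E|Z_k|\ge c_*\ve$ for $n/2\le k\le3n/4$, where $c_*>0$ is a constant. There are constants $r_1,c>0$ such that, for all sufficiently small $\ve$,
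\begin{gather}
\E\big[|Z_{k_*}|;|Z_{k_*}|\ge r_1\big]\ge c\ve\quad\text{for some }k_*\le n,\label{big}\\
\PP\Big(\max_{k\le n}|Z_k|\ge r\Big)\ge c\Big(1\wedge\frac\ve r\Big),\qquad0<r\le r_1.\label{max}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{sup} gives $\Theta_n\le C\ve$. Let $r_1\le r_0$, and apply \eqref{oc} at the scales $r=2^lL\sqrt h<r_1$, $l\ge0$. Since $\alpha<1$,
\[
h\sum_{k\le3n/4}\E\big[|Z_k|;|Z_k|<r_1\big]\le TL\sqrt h+C\ve r_1^{2-2\alpha}.
\]
By hypothesis, $h\sum_{k\le3n/4}\E|Z_k|\ge c_*T\ve/10$. As $\sqrt h=o(\ve)$, a small $r_1$ yields \eqref{big}.

For \eqref{max}, monotonicity allows us to assume $\ve\le r\le r_1$. Put $\tau=\inf\{k:|Z_k|\ge r\}$ and $\pi=\PP(\tau\le k_*)$. We use \eqref{big}, optional stopping in Lemma \ref{sup}, \eqref{V} and the Cauchy--Schwarz inequality to get
\[
c\ve\le\E\big[|Z_{k_*}|;\tau\le k_*\big]\le\E\big[|Z_\tau|;\tau\le k_*\big]+C\rho(h)\pi+C\ve\sqrt\pi.
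\]
Since $|Z_\tau|\le r+|\Delta_{\tau-1}|$ and $r\ge\sqrt h$, \eqref{four} gives
\[
\E\big[|Z_\tau|;\tau\le k_*\big]\le2r\pi+r^{-3}\sum_{k<n}\E\big[\Delta_k^4;|Z_k|<r\big]\le2r\pi+Chr^{4\alpha-3}.
\]
Here $hr^{4\alpha-3}\le h/\ve=o(\ve)$. Also $C\ve\sqrt\pi\le c\ve/4+C'\ve\pi$ and $\rho(h)\le\ve\le r$. We conclude that $\ve\le Cr\pi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
By adding observation times we may assume that $m$ is large. Put $n=8m$ and $h=T/n$, so that $\ve:=\rho(h)$ is comparable to $\rho(1/m)$. Call $k$ \emph{free} if $(kh,(k+1)h)$ contains none of the $t_j$. At least $m$ of the indices $k<n/4$ are free.

Following \cite{MY2}, we construct a second Brownian motion $\tilde W$ on an extension of the probability space. It equals $W$ at the points $kh$ and on the intervals that are not free. On each free interval, the Brownian bridge of $W$ is replaced with an independent one. Let $\tilde X$ solve $\dd\tilde X_t=\sigma(\tilde X_t)\dd\tilde W_t$, $\tilde X_0=\xi$. The triples $(\xi,U,W)$ and $(\xi,U,\tilde W)$ have the same law, and they produce the same values $\hat X_{kh}$. For $Z_k:=X_{kh}-\tilde X_{kh}$, the triangle inequality therefore gives
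\begin{equation}\label{tri}
\begin{aligned}
\PP(|Z_n|\ge2r)&\le2\PP(|X_T-\hat X_T|\ge r),\\
\PP\Big(\max_{k\le n}|Z_k|\ge2r\Big)&\le2\PP\Big(\sup_{t\le T}|X_t-\hat X_t|\ge r\Big).
\end{aligned}
\end{equation}

Let $\G_k$ be generated by $\xi$ and the paths of $W$ and $\tilde W$ up to time $kh$. By the BDG inequality, \eqref{A} holds with $D_k=0$ and
\[
R_k=\int_{kh}^{(k+1)h}(\sigma(X_s)-\sigma(X_{kh}))\dd W_s-\int_{kh}^{(k+1)h}(\sigma(\tilde X_s)-\sigma(\tilde X_{kh}))\dd\tilde W_s.
\]
In particular, $Z$ is a martingale and $\Theta_{n/2}=\E|Z_{n/2}|$.

Let $k$ be free. Given $\G_k$ and the common increment, the two Brownian paths on the $k$-th interval are independent. So Lemma \ref{var} gives $\E_k\Delta_k^2\ge ch^{1+\alpha}$. For $r=L\sqrt h$, on $\{|Z_k|\le r\}$ we obtain from \eqref{four} that
\[
\E_k(|\Delta_k|\wedge r)^2\ge\E_k\Delta_k^2-r^{-2}\E_k\Delta_k^4\ge ch^{1+\alpha}-Ch^{1+2\alpha}\ge\tfrac c2h^{1+\alpha}.
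\]
By \eqref{en},
\[
h\sum_{k<n/4,\ k\text{ free}}\PP(|Z_k|\le L\sqrt h)\le Ch^{1/2-\alpha}\E|Z_{n/2}|.
\]
To this we add \eqref{oc}, with $n'=n/2$, at the scales $r=2^lL\sqrt h\le r_0$, and the bound $\PP(|Z_k|>r_0)\le\E|Z_{n/2}|/r_0$. These cases exhaust the values of $|Z_k|$, so
\[
\frac T8=mh\le C\,\E|Z_{n/2}|\Big(1+\sum_{l\ge0:\ 2^lL\sqrt h\le r_0}(2^l\sqrt h)^{1-2\alpha}\Big)\le\frac{C\,\E|Z_{n/2}|}{\rho(h)}.
\]
Since $|Z|$ is a submartingale, $\E|Z_k|\ge c\ve$ for all $k\ge n/2$. Thus Lemma \ref{amp} applies, and \eqref{L2} follows from \eqref{max} and \eqref{tri}.

By convexity and \eqref{big},
\[
\E(|Z_n|-r_1/2)^+\ge\E(|Z_{k_*}|-r_1/2)^+\ge c\ve.
\]
By \eqref{four} and Lemma \ref{sup}, $\E Z_n^2\le Ch\sum_{k<n}(h^\alpha+\E|Z_k|)\le C\ve$. The Cauchy--Schwarz inequality now gives $\PP(|Z_n|\ge r_1/2)\ge c\ve$. Together with \eqref{tri}, this proves \eqref{L1}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
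The solution of the driftless equation has mean zero, so it solves \eqref{E1}. By uniqueness, $\dd X^j_t=\sigma(X^j_t)\dd W^j_t$ for all $j$.

The value $X^{\delta,i,N}_t$ is a measurable function of $W^i_t$, of the $W^i_{k\delta}$ with $k\delta\le T$, and of the initial values and the other Brownian motions. Hence Theorem \ref{T3}, with $m=3\vee\lfloor T/\delta\rfloor$, proves the two displayed bounds when $N^{-1/2}\le\rho(\delta)$.

Suppose now that $N^{-1/2}>\rho(\delta)$, so that $\ve\le2N^{-1/2}$. Put $h=\delta$, $n=\lfloor T/\delta\rfloor$, $\G_k=\F_{kh}$ and
\[
Z_k=X^i_{kh}-X^{\delta,i,N}_{kh},\qquad\bar Y_k=\frac1N\sum_{j=1}^NX^{\delta,j,N}_{kh}.
\]
Then $\bar Y_{k+1}-\bar Y_k-h\varphi(\bar Y_k)$ is a martingale difference with variance at most $81h/N$. As $\E\bar Y_0^2=1/N$, we get $\E\bar Y_k^2\le C/N$. Therefore \eqref{A} holds with
\[
D_k=-\varphi(\bar Y_k),\qquad R_k=\int_{kh}^{(k+1)h}(\sigma(X^i_s)-\sigma(X^i_{kh}))\dd W^i_s.
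\]

Let $u_k=\E[\mathrm{sgn}(\bar Y_0)\bar Y_k]$. Khintchine's inequality gives $u_0\ge cN^{-1/2}$. Since $|\varphi(u)-u|\le u^2$, we have $u_{k+1}-u_k\ge h(u_k-C/N)$. If $\ve$ is small, then $N$ is large, and induction yields $u_k-u_0\ge khu_0/2$. Each $X^j$ is a martingale, so by exchangeability
\[
\E|Z_k|\ge\E\Big[\mathrm{sgn}(\bar Y_0)\Big(\bar Y_k-\frac1N\sum_{j=1}^NX^j_{kh}\Big)\Big]=u_k-u_0\ge c\ve,\qquad k\ge n/2.
\]
This is the first displayed bound, and Lemma \ref{amp} gives the second.

In both cases, integrating the lower bound for $\PP(S\ge r)$ against $pr^{p-1}\dd r$ over $(0,c)$ gives $\E S^p\ge c_p\Psi_p(\ve)$ for small $\ve$.
\end{proof}

\end{document}
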